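\documentclass{article}
\usepackage{theorem,amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Co}{Corollary}[section]
{\theorembodyfont{\rmfamily}\newtheorem{Rem}{Remark}[section]}
\newcommand{\re}{\operatorname{Re}}

\title{On the asymptotics of nonstationary Stokes flows near a conical point: a proof by the energy method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kozlov and Rossmann split the solutions of the nonstationary Stokes system in a three-dimensional cone into
singular terms and a remainder whose weighted norm is bounded by norms of the data with the same weight.
We give a short proof of their theorem. It rests on one weighted energy identity and the classical theory of
stationary problems. Two spectral hypotheses of the original theorem turn out to be unnecessary.
\end{abstract}

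\section*{Introduction}

Let $\Omega$ be a domain on the unit sphere with nonempty boundary of class $C^{2,\alpha}$, and let $K$ be the cone of all
$x=r\omega\in{\mathbb R}^3$ with $r>0$, $\omega\in\Omega$. We are concerned with the behavior, as $r\to0$, of the solutions of
\begin{align}
&\partial_t u-\Delta u+\nabla p=f,\quad -\nabla\cdot u=g\quad\mbox{in } Q=K\times{\mathbb R}_+, \label{st1}\\
&u=0\ \mbox{ on }\partial K\times{\mathbb R}_+,\qquad u|_{t=0}=0. \label{st2}
\end{align}
For elliptic problems, the corresponding theory goes back to Kondrat'ev \cite{kon} and Maz'ya and Plamenevskii \cite{mp}
(see also \cite{kmr97,kmr01,np}). The heat equation was treated by Kozlov and Maz'ya \cite{km}. For the problem
(\ref{st1}), (\ref{st2}), Kozlov and Rossmann established the solvability in \cite{kr16}, the asymptotics at infinity in
\cite{krinf}, and the asymptotics at the vertex in \cite{kr}. Later papers deal with $L_p$ spaces \cite{krp},
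the Neumann condition \cite{krn} and polygons \cite{ro}.

We recall the main result of \cite{kr}, which is Theorem 3.2 there. Let $V_\gamma^l$ be the space of scalar or vector functions on $K$ with the norm
\[
\|u\|_{V_\gamma^l}=\Big(\sum_{|\alpha|\le l}\int_K r^{2(\gamma-l+|\alpha|)}\,|\partial_x^\alpha u|^2\,dx\Big)^{1/2}.
\]
The space $W_\gamma^{2,1}(Q)$ consists of all $u\in L_2({\mathbb R}_+,V_\gamma^2)$ with $\partial_tu\in L_2({\mathbb R}_+,V_\gamma^0)$,
and the data are measured by
\[
M_\gamma(f,g)=\|f\|_{L_2({\mathbb R}_+,V_\gamma^0)}+\|g\|_{L_2({\mathbb R}_+,V_\gamma^1)}
 +\|\partial_tg\|_{L_2({\mathbb R}_+,(V_{-\gamma}^1)^*)}.
\]
The theorem says that
\begin{equation}\label{intro}
u=\sum_j u_j(x,\partial_t)\,H_j(r,t)+v,\qquad \|v\|_{W_\gamma^{2,1}(Q)}\le c\,M_\gamma(f,g),
\end{equation}
where the $u_j$ are generated by the eigenvalues of the Stokes pencil in the strip $0<\re\lambda<\frac12-\gamma$,
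and the $H_j$ are given by integrals of the data. Here $\gamma>-\mu_2-\frac12$, where $\mu_2$ is the first positive exponent of the
Neumann problem for the Laplacian in $K$. For $\gamma>-\frac12$, the pressure has a decomposition of the same kind.

The difficulty is that only the weight $\gamma$ occurs on the right of the estimate, although the solution is given in a space with
another weight. In \cite{kr}, the coefficients are estimated first. This is done by pointwise bounds for dual singular solutions,
which come from weighted H\"older estimates and the asymptotics at infinity \cite{krinf}. The remainder is then estimated by means of the
closed range and uniqueness theorems of \cite{kr16}. We know of no other earlier proof.

The proof below uses none of these tools, and no previous result on the nonstationary system or its Laplace transform
\begin{equation}\label{par}
su-\Delta u+\nabla p=f,\quad-\nabla\cdot u=g\ \mbox{ in }K,\qquad u=0\ \mbox{ on }\partial K\setminus\{0\}.
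\end{equation}
In Section 1 we estimate the whole solution of (\ref{par}) with a weight $w$ which equals $1$ near the vertex and $r^\gamma$ at infinity.
Such a weight admits all singular terms, so nothing has to be subtracted. We multiply the equation by $w^2u-\nabla\phi$,
where $\phi$ solves a Neumann problem. The error terms are absorbed if $|s|$ is large, and since $K$ is invariant under
dilations, one value of $|s|$ is enough. In Section 2, the usual local expansion at the vertex then bounds the coefficients and the
remainder together. The dual solutions serve only to write down the coefficients, and they are normalized by a dimension count.
Section 3 contains the passage to (\ref{intro}) (Theorem \ref{main}). For $\gamma<-\frac12$, it is assumed in \cite{kr} that the
eigenvalue $1$ is simple and that no odd integer in $(1,\frac12-\gamma)$ is an eigenvalue. We need neither assumption.

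Several ingredients are taken from earlier work. The singular functions, the iteration in Lemma \ref{local}, the cut-off function
$\tilde\psi(sr^2)$ and the ansatz for the dual solutions are those of \cite{kr}, which follows \cite{kon,km,mp} in this respect.
The role of the Neumann problem in a cone was found in \cite{kr16}, where it is used to estimate the pressure. For smooth unbounded domains,
the principle that the Neumann problem governs the Stokes resolvent with large parameter appears in \cite{ghhs}.

\section{Estimates and solvability for the problem with a parameter}

Throughout, $\re s\ge0$ and $s\ne0$. For $U=(u,p)$ we put
\[
L_0U=(-\Delta u+\nabla p,\,-\nabla\cdot u),\qquad L_sU=L_0U+(su,0).
\]
If $L_sU=(f,g)$ and $\tau>0$, then
\begin{equation}\label{dil}
U_\tau(x)=\big(u(\tau x),\tau p(\tau x)\big)\quad\mbox{satisfies}\quad L_{\tau^2s}U_\tau=\big(\tau^2f(\tau x),\tau g(\tau x)\big).
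\end{equation}
We fix a smooth function $\chi(r)$ with $0\le\chi\le1$, $\chi=1$ for $r\le1$ and $\chi=0$ for $r\ge2$. A {\em shell} is a set
$\{x\in K:a<r<b\}$, $0<a<b<\infty$. The norm and the scalar product of $L_2(K)$ are $\|\cdot\|$ and $(\cdot,\cdot)_K$, and $W^l$ is the usual
$L_2$ Sobolev space. By $h^\circ(r)$ we denote the mean value of $h(r\omega)$ over $\Omega$, and $h^\perp=h-h^\circ$.

\subsection{Weighted spaces and stationary problems}

Let $V_{\kappa,\delta}^l$ be the space with the norm $\|(1+r)^{\delta-\kappa}u\|_{V_\kappa^l}$. Thus $\kappa$ is the exponent at the vertex
and $\delta$ the exponent at infinity. We define
\begin{align*}
D_{\kappa,\delta}&=\big\{(u,p)\in(V_{\kappa,\delta}^2\cap V_{\kappa,\delta}^0)\times V_{\kappa,\delta}^1:\ u=0\mbox{ on }\partial K\setminus\{0\}\big\},\\
R_{\kappa,\delta}&=V_{\kappa,\delta}^0\times\big(V_{\kappa,\delta}^1\cap(V_{-\kappa,-\delta}^1)^*\big),
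\end{align*}
and write $\|\cdot\|_{\kappa,\delta}$ for both norms. These spaces grow when $\kappa$ increases or $\delta$ decreases. For pairs supported
in a fixed ball, the norms are equivalent to those of $V_\kappa^2\times V_\kappa^1$ and $V_\kappa^0\times V_\kappa^1$, respectively.
Pairs supported in shells are dense, because the truncations by $\chi(r/m)-\chi(mr)$ are bounded and converge weakly as $m\to\infty$.
Integrals which stand for a duality are understood as limits of the integrals truncated in this way.

Integration by parts shows that $L_s:D_{\kappa,\delta}\to R_{\kappa,\delta}$ is continuous. The form
\[
\langle F,V\rangle=\int_K(f\cdot v+g\,q)\,dx,\qquad F=(f,g),\ V=(v,q),
\]
is continuous on $R_{\kappa,\delta}\times D_{2-\kappa,-\delta}$, as one sees by writing $V=\chi V+(1-\chi)V$. By density,
\begin{equation}\label{green}
\langle L_sU,V\rangle=\langle L_sV,U\rangle\quad\mbox{for }U\in D_{\kappa,\delta},\ V\in D_{2-\kappa,-\delta}.
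\end{equation}
If $\delta\ne-\frac12$ and $\nabla\Psi\in V_{1,\delta}^0$, there is a constant $\Psi_0$ such that
\begin{equation}\label{hardy}
\|\Psi-\Psi_0\|_{V_{1,\delta}^1}\le c\,\|\nabla\Psi\|_{V_{1,\delta}^0}.
\end{equation}
This is Poincar\'e's inequality on $\Omega$ for $\Psi^\perp$, and Hardy's inequality on $(0,1)$ and $(1,\infty)$ for $\Psi^\circ$.
One takes $\Psi_0=\Psi^\circ(\infty)$ if $\delta>-\frac12$ and $\Psi_0=\Psi^\circ(1)$ if $\delta<-\frac12$.

A pair of {\em degree} $\lambda$ is a pair $(r^\lambda a,r^{\lambda-1}b)$, where $a$ and $b$ are polynomials in $\log r$ with coefficients in
$W^2(\Omega)^3$ and $W^1(\Omega)$, and $a=0$ on $\partial\Omega$. The {\em eigenvalues} of the Stokes pencil are the degrees of nontrivial solutions of
$L_0U=0$. The (algebraic) multiplicity of $\lambda$ is the dimension of the space of solutions of degree $\lambda$. For example, $(0,1)$ is a solution of degree $1$.
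We call a real number $\kappa$ {\em regular} if there is no eigenvalue with $\re\lambda=\frac12-\kappa$.
Finally, let $0=\mu_1<\mu_2<\cdots$ be the nonnegative numbers for which $\mu(\mu+1)$ is a Neumann eigenvalue of the (nonnegative)
Laplace--Beltrami operator on $\Omega$. We use the following classical facts.

\begin{itemize}
\item[(S1)] A vertical strip of finite width contains finitely many eigenvalues. Their multiplicities are finite and the same for $\lambda$ and $-1-\lambda$.
If $\lambda_1\in(0,1]$ is the least positive eigenvalue, then there is none with $-1-\lambda_1<\re\lambda<\lambda_1$ \cite[Chapter 5]{kmr01}.

\item[(S2)] For regular $\kappa$, the operator $L_0$ with the Dirichlet condition is an isomorphism from $V_\kappa^2\times V_\kappa^1$ onto $V_\kappa^0\times V_\kappa^1$.
If $F$ lies in the latter space for two regular exponents $\kappa'<\kappa$, the two solutions differ by a sum of solutions of $L_0U=0$ with degrees in the strip
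$\frac12-\kappa<\re\lambda<\frac12-\kappa'$. The coefficients of this sum are bounded by the two norms of $F$ \cite[Chapter 3, Theorems 5.1, 5.6]{np}.
If $(u,p)$ has degree $\lambda$, then $L_0U=(u,0)$ has a solution of degree $\lambda+2$ (cf.\ \cite[Lemma 5.1.6]{kmr97}).

\item[(S3)] Let $S$, $S'$ be the shells $1<r<2$ and $\frac12<r<4$. If $(u,p)\in W^1(S')\times L_2(S')$, $u=0$ on $\partial K$ and $L_0(u,p)=(f,g)$, then
\[
\|u\|_{W^2(S)}+\|\nabla p\|_{L_2(S)}\le c\,\big(\|f\|_{L_2(S')}+\|g\|_{W^1(S')}+\|\nabla u\|_{L_2(S')}\big)
\]
(see \cite[Sections IV.4, IV.5]{galdi}, \cite[Section III.1.5]{sohr}; the norms of $u$ and $p$ which usually appear on the right are removed by the inequalities
of Friedrichs and Ne\v{c}as).

\item[(N)] If $\frac12-\kappa$ is none of the exponents $\mu_k$, $-1-\mu_k$, then $\Delta$ with the homogeneous Neumann condition is an isomorphism from
$V_\kappa^2$ onto $V_\kappa^0$. Solutions with the same right-hand side for two such numbers $\kappa,\kappa'$ differ by a sum of terms $r^\mu Y(\omega)$,
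where $\mu$ is an exponent between $\frac12-\kappa$ and $\frac12-\kappa'$ and $Y$ is a corresponding eigenfunction
\cite[Theorems 6.1.1, 6.1.4]{kmr97}, \cite[Section 2.3]{kmr01}. For $\mu=0$ and $\mu=-1$, the function $Y$ is constant.
\end{itemize}

\begin{Le}\label{stat}
Let $\delta\ne-\frac12$. Suppose that $U=(u,p)$ belongs to $W^1\times L_2$ on every shell and that $u=0$ on $\partial K\setminus\{0\}$.
Then there is a constant $p_0$ such that
\[
\|u\|_{V_{1/2,\delta}^2}+\|p-p_0\|_{V_{1/2,\delta}^1}\le c\,\big(\|L_0U\|_{V_{1/2,\delta}^0\times V_{1/2,\delta}^1}+\|\nabla u\|_{V_{0,\delta}^0}\big),
\]
provided the right-hand side is finite.
\end{Le}

P r o o f. We rescale (S3) to the shells $2^k<r<2^{k+1}$, multiply by $2^k(1+2^k)^{\delta-1}$ and sum the squares over $k\in{\mathbb Z}$.
This bounds $u$ in $V_{1,\delta}^2$ and $\nabla p$ in $V_{1,\delta}^0$, and then (\ref{hardy}) bounds $p-p_0$ in $V_{1,\delta}^1$.
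To improve the exponent at the vertex, we apply (S2) with $\kappa=1$, $\kappa'=\frac12$ to $\chi\,(u,p-p_0)$. By (S1), no eigenvalue is crossed. \hfill$\Box$\\

We call $\delta$ {\em admissible} if $\delta>-\mu_2-\frac12$ and $|\delta|\ne\mu_k+\frac12$ for all $k\ge1$.
The next lemma is the only place where the lower bound is used.

\begin{Le}\label{neu}
For admissible $\delta$ there is a number $\vartheta>0$ with the following property. If $h\in V_{1-\delta}^0$ vanishes for $r<1$, then the problem
$\Delta\phi=h^\perp$ in $K$, $\partial_n\phi=0$ on $\partial K\setminus\{0\}$ has a solution with
$\|\phi\|_{V_{1/2-\vartheta,1-\delta}^2}\le c\,\|h\|_{V_{1-\delta}^0}$.
\end{Le}

P r o o f. Take $\vartheta$ slightly greater than $\max(0,\delta-\frac12)$. Then $h$ also belongs to $V_{1/2-\vartheta}^0$, so (N) gives solutions
$\phi_1\in V_{1-\delta}^2$ and $\phi_2\in V_{1/2-\vartheta}^2$ with right-hand side $h$. Since $\delta-\frac12>-1-\mu_2$, only the exponents $0$ and $-1$
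can lie between $\delta-\frac12$ and $\vartheta$. Hence $\phi_1-\phi_2$ depends only on $r$. The Neumann condition implies $\Delta\phi_1^\circ=h^\circ$,
so we can take $\phi=\phi_1^\perp=\phi_2^\perp$. \hfill$\Box$

\subsection{The energy estimate}

\begin{Th}\label{energy}
For admissible $\delta$ there are numbers $\sigma\ge1$ and $C$ such that
\begin{equation}\label{apriori}
\min_{p_0\in{\mathbb C}}\|U-(0,p_0)\|_{1/2,\delta}\le C\,\|L_sU\|_{1/2,\delta}\quad\mbox{for }U\in D_{1/2,\delta},\ |s|=\sigma^2.
\end{equation}
If $\delta>-\frac12$, the minimum is attained at $p_0=0$.
\end{Th}

P r o o f. The last assertion holds because $(0,1)$ has infinite norm for $\delta>-\frac12$. By density, we may assume that $U=(u,p)$ is supported in a shell.
Let $w(r)$ be smooth and positive, $w=1$ for $r\le1$ and $w=r^\delta$ for $r\ge2$. For $|s|=\sigma^2\ge1$ and $L_sU=(f,g)$ we put
\[
M=\|(f,g)\|_{1/2,\delta},\qquad E=\big(\sigma^2\|wu\|^2+\|w\nabla u\|^2\big)^{1/2}.
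\]
The constants $c$, $c_\varepsilon$ below are independent of $s$. Lemma \ref{stat}, applied to $L_0U=(f-su,g)$, yields
\begin{equation}\label{X}
X:=\|U-(0,p_0)\|_{1/2,\delta}\le c\,(M+\sigma E).
\end{equation}
So it suffices to bound $E$ by a multiple of $M$ for one value of $\sigma$.

Let $\phi$ be given by Lemma \ref{neu} for $h=u\cdot\nabla w^2$, and let $z=\nabla\phi$. Then
\begin{equation}\label{z}
\|z\|_{V_{1/2-\vartheta,1-\delta}^1}\le c\,\|wu\|\le c\,\sigma^{-1}E.
\end{equation}
Since $(\nabla p,z)_K=-(p,h^\perp)_K=-(p^\perp\nabla w^2,u)_K$, we have
\[
(\nabla p,w^2u-z)_K=(w^2\nabla p+p^\perp\nabla w^2,u)_K=(\nabla\Phi,u)_K,
\]
where $\Phi=w^2p^\perp+\int_0^rw^2\,(p^\circ)'\,dr$. Therefore, multiplication of $su-\Delta u+\nabla p=f$ by $w^2u-z$ gives
\begin{align}
s\,\|wu\|^2+\|w\nabla u\|^2={}&(f,w^2u-z)_K+s\,(u,\nabla\phi)_K-(\nabla\Phi,u)_K\nonumber\\
&-\big((w^2)'\partial_ru,u\big)_K-(\Delta u,z)_K.\label{id}
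\end{align}
As $\re s\ge0$, the modulus of the left-hand side is at least $E^2/\sqrt2$.

The first three terms on the right are controlled by the data. Indeed, by (\ref{hardy}) and the continuity of $\langle\cdot,\cdot\rangle$
on $R_{1/2,\delta}\times D_{3/2,-\delta}$,
\[
|(u,\nabla\Psi)_K|=|(g,\Psi-\Psi_0)_K|\le c\,M\,\|\nabla\Psi\|_{V_{1,-\delta}^0}.
\]
The last norm is at most $c\,\sigma^{-1}E$ for $\Psi=\phi$ and at most $cX$ for $\Psi=\Phi$. Moreover,
$\|w^2u-z\|_{V_{-1/2,-\delta}^0}\le c\,(X+\sigma^{-1}E)$. In view of (\ref{X}), each of the three terms is bounded by $c\,M(M+\sigma E)$.
The fourth term is bounded by $c\,\sigma^{-1}E^2$, because $|w'|\le cw$.

In the fifth term we cut $z$ off near the boundary. Let $\eta=(1-\chi(r/\rho))\,\eta_0(\omega)$, where $0<\rho<1$, $\eta_0\in C_0^\infty(\Omega)$,
$0\le\eta_0\le1$, and $\eta_0=1$ outside a subset of $\Omega$ of measure at most $\rho$. H\"older's inequality and the embedding $W^1(\Omega)\subset L_4(\Omega)$ give
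\[
\|(1-\eta)z\|_{V_{-1/2,-\delta}^0}\le c\,(\rho^\vartheta+\rho^{1/4})\,\|z\|_{V_{1/2-\vartheta,1-\delta}^1}.
\]
The norm $\|w^{-1}\nabla(\eta z)\|$ is bounded by the same norm of $z$, with a constant depending on $\rho$.
Given $\varepsilon>0$, we take $\rho$ small and obtain from (\ref{z})
\[
|(\Delta u,z)_K|\le|(\Delta u,(1-\eta)z)_K|+|(\nabla u,\nabla(\eta z))_K|\le(\varepsilon X+c_\varepsilon E)\,\sigma^{-1}E.
\]
Altogether, (\ref{id}) and (\ref{X}) imply
\[
E^2\le c\,M(M+\sigma E)+(c\,\varepsilon+c_\varepsilon\sigma^{-1})\,E^2.
\]
We choose first $\varepsilon$ and then $\sigma$ so that the factor in front of $E^2$ on the right is at most $\frac12$. Then $E\le c\,\sigma M$. \hfill$\Box$\\

The following consequence is needed only to construct the kernels in the formula for the coefficients. Closely related solvability theorems are proved in \cite{kr16}.

\begin{Co}\label{iso}
If $|\delta|<\frac12$, then $L_s:D_{1/2,\delta}\to R_{1/2,\delta}$ is an isomorphism. The inverse is holomorphic for $\re s>0$,
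and its norm is bounded by a power of $|s|$ (times a constant) for $|s|\ge1$.
\end{Co}

P r o o f. In each of our spaces, a dilation by $\tau$ has norm at most $c\,(\tau+\tau^{-1})^n$ with some $n$. Hence (\ref{apriori}) and (\ref{dil}) show that
$L_s$ is bounded below for every $s$, with a constant of the asserted growth. As $L_s$ is affine in $s$, only the surjectivity remains to be proved.
The operators $(1+r)^\delta L_s(1+r)^{-\delta}:D_{1/2,0}\to R_{1/2,0}$ are polynomial in $\delta$. By the method of continuity, we may assume that $\delta=0$,
and by density, that $(f,g)$ is supported in a shell.

If $\eta_0\in C_0^\infty(\Omega)$ has integral $1$, the field $(1-\chi)\,\eta_0(\omega)\,r^{-3}x$ lies in $\mathring{W}^1(K)$, and its divergence is supported in a shell and has
integral $1$. The divergence maps $\mathring{W}^1$ of a shell onto the $L_2$ functions with integral zero \cite[Section III.3]{galdi}. Thus $g=-\nabla\cdot b$ with some
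$b\in\mathring{W}^1(K)$. The Lax--Milgram lemma on the solenoidal fields in $\mathring{W}^1(K)$, applied to $u-b$, and de Rham's theorem give a weak solution
of (\ref{par}) with $u\in\mathring{W}^1(K)$ and $p\in L_2$ on every shell. By Lemma \ref{stat}, $(u,p-p_0)\in D_{1/2,0}$. \hfill$\Box$

\section{Asymptotics for the problem with a parameter}

From now on,
\begin{equation}\label{beta}
\tfrac12-\lambda_1<\beta<\lambda_1+\tfrac32,\qquad \gamma<\beta,\qquad\gamma\mbox{ is regular}.
\end{equation}

\subsection{The singular terms and the remainder}

Let $\lambda_1,\lambda_2,\ldots$ be the eigenvalues with positive real part, repeated according to multiplicity, and let $I_\gamma=\{j:\re\lambda_j<\frac12-\gamma\}$.
We choose linearly independent solutions $U_j^{(0)}$ of $L_0U=0$ of degree $\lambda_j$, one of which is $(0,1)$. By (S2), there are pairs
$U_j^{(\nu)}=(u_j^{(\nu)},p_j^{(\nu)})$ of degree $\lambda_j+2\nu$ with $L_0U_j^{(\nu)}=-(u_j^{(\nu-1)},0)$ for $\nu\ge1$. For $U_j^{(0)}=(0,1)$ we take them to be zero. The sums
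\begin{equation}\label{Uj}
U_j=\big(u_j(x,s),p_j(x,s)\big)=\sum_{\nu\ge0:\ \re\lambda_j+2\nu\le\frac12-\gamma}s^\nu\,U_j^{(\nu)},\qquad j\in I_\gamma,
\end{equation}
are the singular functions $(u_{i,k,\gamma},p_{i,k,\gamma})$ of \cite{kr}, numbered by one index. If $\nu$ is the last index in (\ref{Uj}), then
$L_sU_j=s^{\nu+1}(u_j^{(\nu)},0)$ and $\re\lambda_j+2\nu>-\frac32-\gamma$. Hence $L_s(\chi U_j)\in R_{\gamma,\delta}$ for all $\delta$.

A pair of degree $\lambda$ lies in $V_\gamma^2\times V_\gamma^1$ near the vertex if $\re\lambda>\frac12-\gamma$. A finite sum of pairs with distinct degrees
in the half-plane $\re\lambda\le\frac12-\gamma$ does so only if all its terms vanish. Looking at a degree with least real part, we see that no nontrivial combination of the $U_j$
lies in this space near the vertex.

\begin{Le}\label{local}
Let $\delta$ be real, $U\in D_{\beta,\delta}$ and $L_sU\in R_{\gamma,\delta}$. Then there are unique numbers $c_j$ such that
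$V=U-\chi\sum_{j\in I_\gamma}c_jU_j\in D_{\gamma,\delta}$, and
\[
\sum_{j\in I_\gamma}|c_j|+\|V\|_{\gamma,\delta}\le c\,\big(\|L_sU\|_{\gamma,\delta}+\|U\|_{\beta,\delta}\big),
\]
uniformly for bounded $s$.
\end{Le}

P r o o f. The uniqueness was just observed. Suppose that $U\in D_{\kappa,\delta}$ with regular $\kappa\in(\gamma,\beta]$, and let $\kappa'$ be regular,
$\max(\gamma,\kappa-2)\le\kappa'<\kappa$. Then $L_0(\chi U)=L_s(\chi U)-(s\chi u,0)\in V_{\kappa'}^0\times V_{\kappa'}^1$. By (S1) and (S2),
$\chi U=\sum c_jU_j^{(0)}+W$, where $W\in V_{\kappa'}^2\times V_{\kappa'}^1$ and the sum is taken over $\frac12-\kappa<\re\lambda_j<\frac12-\kappa'$.
For these $j$ we have $\re\lambda_j+2>\frac12-\kappa'$. Therefore,
\[
U-\chi\sum c_jU_j=(1-\chi^2)\,U+\chi W-\chi\sum c_j\,(U_j-U_j^{(0)})\in D_{\kappa',\delta}.
\]
The image of this pair under $L_s$ again lies in $R_{\gamma,\delta}$, and all operations were bounded. Finitely many such steps lead from $\beta$ to $\gamma$. \hfill$\Box$\\

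Since $I_{1/2}$ is empty, we have in particular (trivially so for $\beta\le\frac12$)
\begin{equation}\label{half}
U\in D_{\beta,\delta},\ \ L_sU\in R_{1/2,\delta}\quad\Longrightarrow\quad U\in D_{1/2,\delta}.
\end{equation}

As in \cite{kr}, let $\psi\in C^\infty({\mathbb R})$ be supported in $[0,1]$ and have integral $1$ and vanishing moments of orders $1,\ldots,N$,
where $N\ge0$ and $2N>\frac12-\gamma-\lambda_1$. Its Laplace transform satisfies $\tilde\psi(s)=1+O(s^{N+1})$ at the origin and decreases rapidly,
with all derivatives, in the half-plane $\re s\ge0$. Consequently, for every $\delta$,
\begin{equation}\label{cut}
\big(\chi-\tilde\psi(sr^2)\big)\,U_j\ \mbox{ is bounded in }D_{\gamma,\delta}\mbox{ when $|s|$ is fixed.}
\end{equation}
For $F=(f,g)$ we put $[F]_{\gamma,s}=\|f\|_{V_\gamma^0}+\|g\|_{V_\gamma^1}+|s|\,\|g\|_{(V_{-\gamma}^1)^*}$.

\begin{Th}\label{rem}
Assume {\em(\ref{beta})} and let $\gamma$ be admissible. Let $U\in D_{\beta,\gamma}$ and $F=L_sU\in R_{\gamma,\gamma}$, and let $c_j$ be the numbers of Lemma {\em\ref{local}}.
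Then the remainder
\[
(v,q)=U-\tilde\psi(sr^2)\sum_{j\in I_\gamma}c_jU_j
\]
satisfies $\|v\|_{V_\gamma^2}+|s|\,\|v\|_{V_\gamma^0}\le c\,[F]_{\gamma,s}$. If $\gamma>-\frac12$, then also $\|q\|_{V_\gamma^1}\le c\,[F]_{\gamma,s}$.
The constant does not depend on $U$ and $s$.
\end{Th}

P r o o f. The sum $\Sigma=\sum c_jU_j$ is the only finite sum of pairs with degrees in $\re\lambda\le\frac12-\gamma$ for which
$U-\Sigma\in V_\gamma^2\times V_\gamma^1$ near the vertex. The dilation (\ref{dil}) preserves degrees. So the sum belonging to $U_\tau$ and the parameter
$\tau^2s$ is $\Sigma_\tau$, and the remainder is $(v,q)_\tau$. Both sides of the asserted inequalities are multiplied by $\tau^{1/2-\gamma}$.
Thus we may assume that $|s|=\sigma^2$, where $\sigma$ is the number of Theorem \ref{energy} for $\delta=\gamma$.
Then $[F]_{\gamma,s}$ is equivalent to $\|F\|_{\gamma,\gamma}$.

Let $\gamma<\frac12$. By (\ref{half}) and Theorem \ref{energy}, there is a pair $U'=U-(0,p_0)$ with
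\[
L_sU'=F,\qquad\|U'\|_{1/2,\gamma}\le c\,\|F\|_{1/2,\gamma}\le c\,\|F\|_{\gamma,\gamma}.
\]
Lemma \ref{local} (with $\beta=\frac12$, $\delta=\gamma$) and (\ref{cut}) show that the remainder of $U'$ is bounded in $D_{\gamma,\gamma}$ by $c\,\|F\|_{\gamma,\gamma}$.
If $\gamma>-\frac12$, then $U'=U$. If $\gamma<-\frac12$, then $(0,1)$ is one of the $U_j$, and only its coefficient changes when we pass from $U$ to $U'$.
This does not affect $v$.

Let $\gamma>\frac12$, so that $I_\gamma$ is empty. Let $U''=(u'',p'')\in V_\gamma^2\times V_\gamma^1$ be the solution of $L_0U''=F$ given by (S2).
Then $L_s(U-\chi U'')$ equals $F$ for $r>2$ and $-(su'',0)$ for $r<1$. Since $u''\in V_{\gamma-2}^0$ and $\gamma-2<\frac12$, its norm in $R_{1/2,\gamma}$ is at most
$c\,\|F\|_{\gamma,\gamma}$. By (\ref{half}) and Theorem \ref{energy}, the same bound holds for $U-\chi U''$ in $D_{1/2,\gamma}\subset D_{\gamma,\gamma}$,
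and hence for $U$ in $D_{\gamma,\gamma}$. \hfill$\Box$

\subsection{The coefficients}

\begin{Th}\label{coef}
Let $\gamma<\frac12$ be regular, $|\delta|<\frac12$ and $j\in I_\gamma$. There is exactly one pair $V_j^*(s)\in D_{2-\gamma,-\delta}$ such that
\begin{equation}\label{dual}
L_sV_j^*=0,\qquad\langle L_s(\chi U_k),V_j^*\rangle=\begin{cases}-1,&k=j,\\ 0,&k\in I_\gamma\setminus\{j\}.\end{cases}
\end{equation}
It is independent of $\delta$, holomorphic for $\re s>0$, and of at most polynomial growth for $\re s\ge1$.
If $U\in D_{1/2,\delta}$ and $L_sU\in R_{\gamma,\delta}$, then the coefficients in Lemma {\em\ref{local}} are
\begin{equation}\label{cj}
c_j=-\langle L_sU,V_j^*(s)\rangle.
\end{equation}
\end{Th}

P r o o f. Let $Z\in D_{2-\gamma,-\delta}$ and $L_sZ=0$. If $U=\chi\sum c_kU_k+V$ as in Lemma \ref{local}, then $\langle L_sV,Z\rangle=0$ by (\ref{green}), so
\begin{equation}\label{Z}
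\langle L_sU,Z\rangle=\sum_{k\in I_\gamma}c_k\,\ell_k(Z),\quad\mbox{where }\ell_k(Z)=\langle L_s(\chi U_k),Z\rangle.
\end{equation}
Thus (\ref{dual}) implies (\ref{cj}). By Corollary \ref{iso}, $L_sU$ in (\ref{Z}) can be any element of $C_0^\infty(K)^4$. Hence the map
$Z\mapsto(\ell_k(Z))_{k\in I_\gamma}$ is injective. This gives the uniqueness and, the spaces being nested, the independence of $\delta$.

For the existence, it suffices to find $|I_\gamma|$ linearly independent $Z$. By (S1), the equation $L_0U=0$ has linearly independent solutions of the degrees
$-1-\lambda_j$, $j\in I_\gamma$. Starting from these, we form sums $W_j$ as in (\ref{Uj}), keeping the terms whose degree has real part $\le0$.
Then $\chi W_j\in D_{2-\gamma,-\delta}$ and $L_s(\chi W_j)\in R_{1/2,-\delta}$, but no nontrivial combination of the $\chi W_j$ lies in $D_{1/2,-\delta}$.
Let $W_j'\in D_{1/2,-\delta}$ be the solution of $L_sW_j'=L_s(\chi W_j)$ given by Corollary \ref{iso}. The pairs $Z_j=\chi W_j-W_j'$ are linearly independent
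solutions of $L_sZ=0$. So the matrix $G=(\ell_k(Z_j))_{j,k}$ is invertible, and $V_j^*=-\sum_k(G^{-1})_{j,k}Z_k$ satisfies (\ref{dual}).

By (\ref{green}),
\[
G_{j,k}=\langle L_s(\chi U_k),\chi W_j\rangle-\langle L_s(\chi W_j),\chi U_k\rangle,
\]
which is a polynomial in $s$. Thus $G^{-1}$ is rational and has no poles for $\re s>0$. The remaining assertions follow from Corollary \ref{iso}. \hfill$\Box$

\begin{Rem}
The dual solutions $(v_{i,k}^*,q_{i,k}^*)$ of \cite[Section 2.2]{kr} lie in one of the spaces $D_{2-\gamma,-\delta}$, $|\delta|<\frac12$, and solve the homogeneous problem.
By (\ref{green}), the biorthogonality condition imposed there is the second condition in (\ref{dual}). So they coincide with the $V_j^*$.
\end{Rem}

\section{The nonstationary problem}

\subsection{Decomposition of the solution}

For $j\in I_\gamma$ and $r>0$, we define the kernels
\[
\big(K_j(r,\cdot,t),T_j(r,\cdot,t)\big)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{st}\,\tilde\psi(sr^2)\,V_j^*(s)\,ds.
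\]
By Theorem \ref{coef}, $\tilde\psi(sr^2)V_j^*(s)$ is holomorphic and rapidly decreasing for $\re s\ge1$. Hence the kernels are smooth functions of $t$
with values in $D_{2-\gamma,-\delta}$, $|\delta|<\frac12$. They vanish for $t\le0$, and all their $t$-derivatives are $O(e^t)$, locally uniformly in $r$. We put
\begin{equation}\label{H}
H_j(r,t)=-\int_0^t\!\int_K\big(f(y,\tau)\cdot K_j(r,y,t-\tau)+g(y,\tau)\,T_j(r,y,t-\tau)\big)\,dy\,d\tau.
\end{equation}
The differential operator $u_j(x,\partial_t)$ is obtained by substituting $\partial_t$ for $s$ in (\ref{Uj}).

\begin{Th}\label{main}
Let $\frac12-\lambda_1<\beta<\lambda_1+\frac32$ and $-\mu_2-\frac12<\gamma<\beta$, and let the line $\re\lambda=\frac12-\gamma$ contain no eigenvalue of the Stokes pencil.
If $\gamma\ge\frac12$, assume also that $\gamma\ne\mu_k+\frac12$ for all $k$. Suppose that
$(u,p)\in W_\beta^{2,1}(Q)\times L_2({\mathbb R}_+,V_\beta^1)$ solves {\em(\ref{st1}), (\ref{st2})} and that $M_\beta(f,g)$ and $M_\gamma(f,g)$ are finite. Then
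\begin{equation}\label{uexp}
u=\sum_{j\in I_\gamma}u_j(x,\partial_t)\,H_j(r,t)+v,\qquad\|v\|_{W_\gamma^{2,1}(Q)}\le c\,M_\gamma(f,g).
\end{equation}
If $\gamma>-\frac12$, then $u_j(x,\partial_t)=u_j^{(0)}(x)$ and
\begin{equation}\label{pexp}
p=\sum_{j\in I_\gamma}p_j^{(0)}(x)\,H_j(r,t)+q,\qquad\|q\|_{L_2({\mathbb R}_+,V_\gamma^1)}\le c\,M_\gamma(f,g).
\end{equation}
The constant $c$ does not depend on the solution and the data.
\end{Th}

P r o o f. Since $1$ is an eigenvalue, $\gamma\ne-\frac12$. Hence $\gamma$ is admissible. The initial condition gives $g|_{t=0}=0$, so that $\partial_tu$ and $\partial_tg$
have the Laplace transforms $s\tilde u$ and $s\tilde g$. Thus, for $\re s>0$, the transforms $\tilde U=(\tilde u,\tilde p)$ and $\tilde F=(\tilde f,\tilde g)=L_s\tilde U$
are holomorphic with values in $D_{\beta,\beta}\subset D_{\beta,\gamma}$ and in $R_{\gamma,\gamma}\cap R_{\beta,\beta}=R_{\gamma,\beta}$, respectively. Let
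\begin{equation}\label{lap}
\tilde U=\tilde\psi(sr^2)\sum_{j\in I_\gamma}c_j(s)\,U_j+(\tilde v,\tilde q)
\end{equation}
be the decomposition of Theorem \ref{rem}. If $I_\gamma$ is not empty, then $\gamma<\frac12$, and (\ref{half}) and Theorem \ref{coef} with $\delta=\min(\beta,0)$ give
$c_j(s)=-\langle\tilde F(s),V_j^*(s)\rangle$. In particular, $c_j$ is holomorphic. By the convolution theorem, $s^\nu\tilde\psi(sr^2)c_j(s)$ is the Laplace transform of
$\partial_t^\nu H_j$ for $\re s>1$.

By (\ref{lap}), $\tilde v$ is holomorphic with values in the distributions on $K$. By Theorem \ref{rem}, it is locally bounded, and therefore holomorphic,
in $V_\gamma^2\cap V_\gamma^0$. The same theorem and Plancherel's formula yield
\[
\sup_{a>0}\int_{\re s=a}\big(\|\tilde v\|_{V_\gamma^2}^2+\|s\tilde v\|_{V_\gamma^0}^2\big)\,|ds|
\le c\,\sup_{a>0}\int_{\re s=a}[\tilde F]_{\gamma,s}^2\,|ds|\le c\,M_\gamma(f,g)^2.
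\]
By the Paley--Wiener theorem, $\tilde v$ is the transform of a function $v\in W_\gamma^{2,1}(Q)$ with norm at most $c\,M_\gamma(f,g)$.
Inverting the transform in (\ref{lap}), we obtain (\ref{uexp}). If $\gamma>-\frac12$, then (\ref{Uj}) contains only the term $\nu=0$,
and the same argument for $\tilde q$ gives (\ref{pexp}). \hfill$\Box$

\subsection{On the hypotheses}

The case $\gamma>-\frac12$ of Theorem \ref{main} is item 1 of \cite[Theorem 3.2]{kr}. The case $\gamma<-\frac12$ contains item 2:
if the eigenvalue $1$ is simple, its only singular function is $(0,1)$, which drops out of (\ref{uexp}).

The values $\gamma=\mu_k+\frac12$, for which there are no singular terms, are not explicitly excluded in the wording of \cite{kr}.
They have to be, since the estimate in (\ref{uexp}) then fails. To see this, let $Y$ be a Neumann eigenfunction for $\mu_k$, let
$\xi,\theta\in C_0^\infty(1,2)$ be nonzero, and let $\eta_0(\omega)$ be as in the proof of Theorem \ref{energy}. For large $m$ we put
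\[
P=\xi(m^{-1}\log r)\,r^{-1-\mu_k}\,Y(\omega),\qquad u=-\theta(t)\,\eta_0\nabla P,\qquad p=\theta'(t)\,P.
\]
This solution is supported in a shell. Its data satisfy
\begin{gather*}
f=\theta'\,(1-\eta_0)\nabla P+\theta\,\Delta(\eta_0\nabla P),\qquad g=\theta\,\nabla\cdot(\eta_0\nabla P),\\
\int_K\partial_tg\,\Psi\,dx=\theta'\int_K\big((1-\eta_0)\nabla P\cdot\nabla\Psi+\Psi\,\Delta P\big)\,dx.
\end{gather*}
For $\gamma=\mu_k+\frac12$ and $m\to\infty$, the norm $\|\nabla P\|_{V_\gamma^0}$ has the exact order $m^{1/2}$, while $\|\Delta P\|_{V_{\gamma+1}^0}$ and
$\|\eta_0\nabla P\|_{V_\gamma^2}$ tend to zero. Given $\varepsilon>0$, we can fix $\eta_0$ so that $\|(1-\eta_0)\nabla P\|_{V_\gamma^0}\le\varepsilon m^{1/2}$ for all $m\ge1$.
Then $M_\gamma(f,g)\le c\,\varepsilon m^{1/2}+o(1)$, whereas $\|\partial_tu\|_{L_2({\mathbb R}_+,V_\gamma^0)}\ge c'm^{1/2}$ with $c'>0$ independent of small $\varepsilon$.

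\begin{thebibliography}{99}
\bibitem{galdi} Galdi, G. P., {\em An introduction to the mathematical theory of the Navier--Stokes equations. Steady-state problems}, 2nd ed., Springer, New York 2011.
\bibitem{ghhs} Geissert, M., Heck, H., Hieber, M., Sawada, O., Weak Neumann implies Stokes, J. Reine Angew. Math. {\bf 669} (2012) 75--100.
\bibitem{kon} Kondrat'ev, V. A., Boundary value problems for elliptic equations in domains with conical or angular points, Trudy Moskov. Mat. Obshch. {\bf 16} (1967) 209--292.
\bibitem{km} Kozlov, V. A., Maz'ya, V. G., On singularities of solutions of the first boundary value problem for the heat equation in domains with conical points I, II,
  Izv. Vyssh. Uchebn. Zaved. Mat. (1987), nos. 2 and 3.
\bibitem{kmr97} Kozlov, V. A., Maz'ya, V. G., Rossmann, J., {\em Elliptic boundary value problems in domains with point singularities},
  Math. Surveys Monogr. {\bf 52}, Amer. Math. Soc., Providence 1997.
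\bibitem{kmr01} Kozlov, V. A., Maz'ya, V. G., Rossmann, J., {\em Spectral problems associated with corner singularities of solutions to elliptic equations},
  Math. Surveys Monogr. {\bf 85}, Amer. Math. Soc., Providence 2001.
\bibitem{kr16} Kozlov, V., Rossmann, J., On the nonstationary Stokes system in a cone, J. Differential Equations {\bf 260} (2016) 8277--8315; arXiv:1512.03190.
\bibitem{krinf} Kozlov, V., Rossmann, J., On the nonstationary Stokes system in a cone: asymptotics of solutions at infinity, arXiv:1803.01642.
\bibitem{kr} Kozlov, V., Rossmann, J., On the behavior of solutions of the nonstationary Stokes system near the vertex of a cone, arXiv:1803.11025
  (we use the numbering of this version).
\bibitem{krp} Kozlov, V., Rossmann, J., On the nonstationary Stokes system in a cone ($L_p$ theory), J. Math. Fluid Mech. {\bf 22} (2020).
\bibitem{krn} Kozlov, V., Rossmann, J., On the Neumann problem for the nonstationary Stokes system in angles and cones, Math. Nachr. (2023), DOI 10.1002/mana.202100115.
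\bibitem{mp} Maz'ya, V. G., Plamenevskii, B. A., On the coefficients in the asymptotics of solutions of elliptic boundary value problems in domains with conical points,
  Math. Nachr. {\bf 76} (1977) 29--60.
\bibitem{np} Nazarov, S. A., Plamenevsky, B. A., {\em Elliptic problems in domains with piecewise smooth boundaries}, de Gruyter, Berlin 1994.
\bibitem{ro} Rossmann, J., The Dirichlet problem for the nonstationary Stokes system in a polygon, arXiv:2503.01502.
\bibitem{sohr} Sohr, H., {\em The Navier--Stokes equations. An elementary functional analytic approach}, Birkh\"auser, Basel 2001.
\end{thebibliography}

\end{document}
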